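\documentclass[a4paper,10pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}
\renewcommand{\theequation}{\thesection.\Alph{equation}}

\newcommand{\cO}{\mathcal{O}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\tn}[1]{\textnormal{#1}}
\newcommand{\Db}{\mathrm{D}^{\mathrm{b}}}
\newcommand{\Dsg}{\mathrm{D}_{\mathrm{sg}}}
\newcommand{\uCM}{\operatorname{\underline{CM}}}
\newcommand{\RHom}{\operatorname{\mathbf{R}Hom}}
\DeclareMathOperator{\CM}{CM}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
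\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\coh}{coh}
\DeclareMathOperator{\md}{mod}
\DeclareMathOperator{\refl}{ref}
\DeclareMathOperator{\add}{add}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Img}{Im}
\DeclareMathOperator{\Cok}{Cok}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\rk}{rank}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\pd}{proj.dim}
\DeclareMathOperator{\gl}{gl.dim}

\begin{document}
\title[$\Q$-factoriality and MMAs via determinants]
{$\Q$-factoriality and Maximal Modification Algebras via Determinants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $Y$ be a normal Gorenstein 3-fold with isolated hypersurface singularities. Iyama and Wemyss proved that $Y$ is $\Q$-factorial exactly when $\Dsg(Y)$ has no non-zero rigid object. When $Y$ is projective and birational over a Gorenstein affine variety, they deduced that a ring derived equivalent to $Y$ is a maximal modification algebra (=MMA) exactly when $Y$ is $\Q$-factorial and crepant over the base. We give short proofs of both theorems under the original hypotheses. We also prove the two main results that the original argument imports, namely Dao's theorem on rigid modules and the required derived equivalences between MMAs. Dao's theorem follows from Jacobi's identity for the minors of a matrix factorization, and crepancy from the determinant of a single coherent sheaf.
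\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

\subsection{Overview}
Maximal modification algebras were proposed in \cite{IW1} as the noncommutative counterpart of minimal models of 3-folds. The main theorems of Iyama and Wemyss in \cite{IW2} support this proposal by showing that, across a derived equivalence, the algebraic and geometric notions of minimality agree.

The aim of this paper is to prove those theorems by more elementary means. The statements are due to Iyama--Wemyss, as is the idea of comparing the two sides through rigid objects. What changes is the proof of each of the three main steps: localizing at the singular points, excluding rigid modules over a $\Q$-factorial hypersurface, and deducing crepancy from the Cohen--Macaulay property. Beyond textbook algebra and geometry we use only the classical results listed in \S\ref{standard}. In particular, no result of \cite{D1,D2,IW1,IW2} is assumed.

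\subsection{Results on $\Q$-factoriality}
An object $a$ of a triangulated category is \emph{rigid} if $\Hom(a,a[1])=0$, and a category whose only rigid object is zero is \emph{rigid-free}. We write $\Dsg(X)$ for the quotient of $\Db(\coh X)$ by the perfect complexes, and $\overline{\Dsg(X)}$ for its idempotent completion. The first theorem is \cite[1.2]{IW2}.

\begin{thm}\label{introA}\tn{(see \S\ref{divisors})}
Let $X$ be a normal Gorenstein scheme of pure dimension three, of finite type over a field and satisfying (ELF), whose singular locus is a finite set $\{x_1,\hdots,x_s\}$.\\
\tn{(1)} Rigid-freeness of $\Dsg(X)$ implies that $X$ is locally factorial.\\
\tn{(2)} Rigid-freeness of $\overline{\Dsg(X)}$ implies that $X$ is complete locally factorial.\\
\tn{(3)} When every $\cO_{X,x_i}$ is a hypersurface, the following conditions are equivalent.
\begin{enumerate}
\item[(a)] $X$ is locally factorial.
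\item[(b)] $X$ is $\Q$-factorial.
\item[(c)] $\Dsg(X)$ is rigid-free.
\item[(d)] For each closed point $x$, the category $\uCM\cO_{X,x}$ is rigid-free.
\end{enumerate}
\tn{(4)} When every $\widehat{\cO}_{X,x_i}$ is a hypersurface, the following conditions are equivalent.
\begin{enumerate}
\item[(a)] $X$ is complete locally factorial.
\item[(b)] $X$ is complete locally $\Q$-factorial.
\item[(c)] $\overline{\Dsg(X)}$ is rigid-free.
\item[(d)] For each closed point $x$, the category $\uCM\widehat{\cO}_{X,x}$ is rigid-free.
\end{enumerate}
\end{thm}

There are two ingredients. The first (\ref{local}) says that morphisms in $\Dsg(X)$ can be computed at the singular points. This is \cite[3.2]{IW2}; see also \cite{BK,KMV,O3}. The proof in \cite{IW2} passes through quasi-coherent sheaves, and needs a generation theorem together with results of Gruson--Raynaud and Jensen on infinitely generated modules. We instead write each morphism as an extension class of large degree, where the local-to-global spectral sequence has only one term.

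The second (\ref{Dao}) is Dao's theorem that rigid CM modules over a $\Q$-factorial isolated 3-fold hypersurface singularity are free. Its proof in \cite{D1} rests on Tor-rigidity and a theorem of Jothilingam. The closest argument to ours is Dao's later one \cite[3.1, 3.2]{D2}, from which we take the plan of using the class group to reduce the vanishing of Hochster's invariant \cite{Ho} to the case of curves. Dao treats curves by a moving lemma for Bourbaki sequences, Hochster's comparison with intersection multiplicities, and the vanishing theorem for the latter, and then concludes by a theorem of Huneke--Wiegand. We replace all of this by the fact that the two matrices of a matrix factorization have the same complementary minors, up to units. The identity is classical, but we do not know of an earlier use of it for this purpose.

\subsection{Results on MMAs}
The definition of an MMA is recalled in \S\ref{MM}. The main theorem is \cite[1.6]{IW2}.

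\begin{thm}\label{introB}\tn{(see \S\ref{final})}
Let $f\colon Y\to\Spec R$ be a projective birational morphism of three-dimensional Gorenstein varieties, where $Y$ has finitely many singular points and its local ring at each of them is a hypersurface. For any ring $\Lambda$ derived equivalent to $Y$, the following conditions are equivalent.\\
\tn{(1)} $Y$ is $\Q$-factorial and $f$ is crepant.\\
\tn{(2)} $\Lambda$ is an MMA of $R$.\\
When they hold, every MMA of $R$ has isolated singularities and is derived equivalent to $\Lambda$.
\end{thm}

The main additional step (\ref{crepant}) is that $f$ is crepant whenever $\Lambda$ is CM. In \cite[4.14]{IW2} this is proved by transporting a relative Serre functor across the equivalence, using DG enhancements. We show that it is enough to transport one object. If $\cV$ corresponds to $\Lambda$ and $\cL$ is the relative canonical bundle, then $\cV\otimes\cL\cong\cV$. Taking determinants shows that $\cL$ is torsion, and an exceptional divisor with torsion class is zero.

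The algebraic part (\ref{MMA}) is a case of results in \cite[\S4]{IW1}. We prove it with the tools used there and in \cite{IR}, namely reflexive equivalence, depth and Bongartz completion. It becomes short because $\Lambda$ is known in advance to have isolated singularities.

\medskip
\noindent
{\bf Conventions.} Rings are noetherian, modules are finitely generated right modules, and maps are composed as functions (the mirror image of the conventions of \cite{IW2}). CM means maximal Cohen--Macaulay, $\uCM A$ is the stable category of CM $A$-modules, and $\add M$ consists of the summands of finite sums of copies of $M$. For a module-finite $R$-algebra $\Lambda$, a $\Lambda$-module is called CM or reflexive if it is so over $R$. These modules form the categories $\CM\Lambda$ and $\refl\Lambda$, and we put $(-)^*=\Hom_R(-,R)$.

A scheme satisfies \emph{(ELF)} if it is separated, noetherian and finite dimensional, and each coherent sheaf is a quotient of a vector bundle. A \emph{variety} is a normal integral (ELF) scheme of finite type over a field, which is arbitrary. Singular means not regular, and a \emph{hypersurface} is a quotient of a regular local ring by one element. A property holds \emph{complete locally} if it holds for $\widehat{\cO}_{X,x}$ at all closed points $x$. The morphism $f$ above is \emph{crepant} if $f^*\omega_R\cong\omega_Y$. A \emph{derived equivalence} is any triangle equivalence between bounded derived categories of coherent sheaves or finitely generated modules.

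\section{Preliminaries}

\subsection{Standard results}\label{standard}
We use the following without proof.
\begin{enumerate}
\item[(S1)] Over a normal domain, a module is reflexive if and only if it is torsion-free and satisfies Serre's condition $(S_2)$. Modules of homomorphisms into a reflexive module are reflexive. A map of reflexive modules that is bijective at all height one primes is bijective.
\item[(S2)] A coherent sheaf $\cH$ on an excellent normal integral scheme has a divisor class $c_1(\cH)$, namely its determinant on the regular locus (cf.\ \cite[VII \S4.7]{Bou}). This is additive on exact sequences, $c_1(\cO(D))=[D]$, and $c_1(\cH\otimes\cL)=c_1(\cH)+\rk(\cH)\,c_1(\cL)$ for each line bundle $\cL$.
\item[(S3)] Local rings of schemes of finite type over a field, and their completions, are excellent. Thus their quotients by primes have finite normalization, and completion preserves both normality and having an isolated singularity \cite[7.8.3]{EGA}.
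\item[(S4)] For a Gorenstein local ring $A$, the natural functor $\uCM A\to\Dsg(A)$ is a triangle equivalence \cite[4.4.1]{Bu}.
\item[(S5)] If $f\colon Y\to\Spec R$ is a projective morphism of Gorenstein varieties of equal dimension and $\cL=\omega_Y\otimes f^*\omega_R^{-1}$, then $\RHom_Y(F,\cL)\cong\RHom_R(\mathbf{R}\Gamma F,R)$, naturally in $F\in\Db(\coh Y)$ \cite{Ha}.
\item[(S6)] Let $\Lambda$ be a module-finite algebra and $T$ a $\Lambda$-module with $\pd T\leq1$ and $\Ext^1_\Lambda(T,T)=0$. If there is an exact sequence $0\to\Lambda\to T_0\to T_1\to0$ with $T_i\in\add T$, then $\End_\Lambda(T)$ is derived equivalent to $\Lambda$ \cite[\S6, \S8]{Ri}.
\end{enumerate}

\subsection{Morphisms in singular derived categories}
Let $\mathcal{A}$ be $\coh X$ for an (ELF) scheme $X$, or $\md\Lambda$ for a ring $\Lambda$, and let $\Dsg$ be the quotient of $\Db(\mathcal{A})$ by the perfect complexes. Resolve $G\in\Db(\mathcal{A})$ by a bounded above complex $P$ of vector bundles, respectively projective modules. For $n\gg0$ the brutal truncation $P^{\leq-n}$ is isomorphic to $\Omega^nG[n]$ for an object $\Omega^nG$ of $\mathcal{A}$, the $n$th \emph{syzygy} of $G$. If $G\in\mathcal{A}$ we may take any $n\geq0$. The projections
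\[
G\xrightarrow{\ \pi_n\ }\Omega^nG[n]\longrightarrow\Omega^{n+1}G[n+1]
\]
have perfect cones, and so are invertible in $\Dsg$.

For rings, the next formula is a form of the stabilization theorem \cite{KV,Be} (see also \cite{Ch}). For schemes, compare \cite[1.13, 1.21]{O1}, where the same truncations are used.

\begin{lemma}\label{colim}
For all $F,G\in\Db(\mathcal{A})$, the maps $b\mapsto\pi_n^{-1}b$ induce an isomorphism
\[
\varinjlim_n\Ext^n(F,\Omega^nG)\xrightarrow{\ \sim\ }\Hom_{\Dsg}(F,G).
\]
\end{lemma}
\begin{proof}
If $Q$ is perfect, then $\Hom(Q,\Omega^nG[n])=0$ for $n\gg0$. For $\Lambda$ this is clear, and for $X$ it holds because sheaf cohomology vanishes above degree $\dim X$.

A morphism $F\to G$ in $\Dsg$ has the form $u^{-1}a$, where $a\colon F\to G'$ and $Q\to G\xrightarrow{u}G'$ is a triangle with $Q$ perfect. By the vanishing above, $\pi_n=vu$ for some $n$ and $v$, so $u^{-1}a=\pi_n^{-1}va$. This proves surjectivity. If $b\colon F\to\Omega^nG[n]$ is zero in $\Dsg$, then it factors through a perfect complex, so its composite to $\Omega^mG[m]$ is zero for $m\gg0$. This proves injectivity.
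\end{proof}

\subsection{MM modules}\label{MM}
Let $R$ be a normal domain, $0\neq M\in\refl R$ and $\Lambda=\End_R(M)$. At each height one prime, $M$ is free and $\Lambda$ is a matrix ring. Hence (S1) gives two well-known facts (cf.\ \cite{AG,IR}). The trace pairing is an isomorphism of bimodules
\begin{equation}\label{trace}
\Lambda\cong\Lambda^*,
\end{equation}
and there is an equivalence, with quasi-inverse $(-\otimes_\Lambda M)^{**}$,
\begin{equation}\label{refequiv}
\Hom_R(M,-)\colon\refl R\xrightarrow{\ \sim\ }\refl\Lambda.
\end{equation}

For the rest of this subsection, $R$ is also Gorenstein and all its maximal ideals have height three. Following \cite{IW1}, $N\in\refl R$ is \emph{modifying} if $\End_R(N)$ is CM. It is \emph{maximal modifying} (=MM) if moreover every $N'\in\refl R$ with $N\oplus N'$ modifying lies in $\add N$. An \emph{MMA} is the endomorphism algebra of an MM module.

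Suppose that $M$ is modifying. Then $\RHom_R(\Lambda,R)\cong\Lambda$ by \eqref{trace}, so adjunction gives
\begin{equation}\label{dual}
\RHom_\Lambda(T,\Lambda)\cong\RHom_R(T,R)\qquad\text{for }T\in\md\Lambda.
\end{equation}
By local duality, $\Ext^i_\Lambda(T,\Lambda)$ therefore vanishes for $i\geq2$ if $T$ is reflexive, and for $i\geq1$ if $T$ is CM. In particular, a CM module of finite projective dimension is projective, and the same is true over each $\Lambda_\p$. By the depth lemma, third syzygies are CM, as are first syzygies of reflexive modules. Thus every object of $\Dsg(\Lambda)$ is a shift of a CM module.

One says that $\Lambda$ has \emph{isolated singularities} if $\gl\Lambda_\p=\dim R_\p$ for each non-maximal prime $\p$. This is equivalent to the condition
\begin{equation}\label{isol}
\pd_{\Lambda_\p}T_\p<\infty\quad\text{for all $T\in\md\Lambda$ and all non-maximal $\p$.}
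\end{equation}
Indeed, under \eqref{isol} the $(\dim R_\p)$th syzygy of any $\Lambda_\p$-module is projective since it is CM, whilst a simple $\Lambda_\p$-module has no shorter resolution by the depth lemma. In this case reflexive $\Lambda$-modules are projective at all non-maximal primes, being CM there.

\begin{lemma}\label{depth}
Suppose that $\Lambda=\End_R(M)$ is CM with isolated singularities, and let $T\in\refl\Lambda$.\\
\tn{(1)} If $\End_\Lambda(T)$ is CM then $\Ext^1_\Lambda(T,T)=0$. The converse is true when $T$ is CM, and when $\pd T\leq1$.\\
\tn{(2)} If $\Ext^1_\Lambda(T,T)=0$ then $T$ is rigid in $\Dsg(\Lambda)$. The converse is true when $T$ is CM.
\end{lemma}
\begin{proof}
(1) We may localize at a maximal ideal $\m$. A sequence $0\to\Omega T\to P\to T\to0$ with $P$ projective gives
\[
0\to\End_\Lambda(T)\to\Hom_\Lambda(P,T)\to\Hom_\Lambda(\Omega T,T)\to\Ext^1_\Lambda(T,T)\to0.
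\]
The first three terms have depth at least two, and the last has finite length. Taking local cohomology yields an exact sequence
\[
0\to\Ext^1_\Lambda(T,T)\to H^2_\m(\End_\Lambda(T))\to H^2_\m(\Hom_\Lambda(P,T)).
\]
The middle term vanishes if and only if $\End_\Lambda(T)$ is CM, and the last term vanishes if $T$ is CM. This leaves only the case where $\pd T\leq1$ and $\Ext^1_\Lambda(T,T)=0$. There $\End_\Lambda(T)\cong\RHom_\Lambda(T,T)\cong T\otimes^{\mathbf L}_\Lambda T^\vee$, where $T^\vee$ is the complex \eqref{dual}. Hence
\[
\RHom_R(\End_\Lambda(T),R)\cong\RHom_\Lambda(T,\RHom_R(T^\vee,R))\cong\RHom_\Lambda(T,T)
\]
is concentrated in degree zero, which means that $\End_\Lambda(T)$ is CM.\\
(2) By \ref{colim}, $\Hom_{\Dsg(\Lambda)}(T,T[1])$ is the colimit of the connecting maps
\[
\Ext^1_\Lambda(T,T)\to\Ext^2_\Lambda(T,\Omega T)\to\Ext^3_\Lambda(T,\Omega^2T)\to\cdots.
\]
These are surjective since $\Ext^{\geq2}_\Lambda(T,\Lambda)=0$, and are bijective if also $\Ext^1_\Lambda(T,\Lambda)=0$.
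\end{proof}

\begin{prop}\label{MMA}
Suppose that $\Lambda=\End_R(M)$ is CM with isolated singularities.\\
\tn{(1)} $M$ is MM if and only if $\Dsg(\Lambda)$ is rigid-free.\\
\tn{(2)} If so, every MMA of $R$ is derived equivalent to $\Lambda$ and has isolated singularities.
\end{prop}
\begin{proof}
(1) By \eqref{refequiv}, $M$ is MM if and only if each $E\in\refl\Lambda$ with $\End_\Lambda(\Lambda\oplus E)$ CM is projective. By \eqref{dual}, there is an isomorphism of $R$-modules
\[
\End_\Lambda(\Lambda\oplus E)\cong\Lambda\oplus E\oplus E^*\oplus\End_\Lambda(E).
\]
Duals of CM modules are CM, so by \ref{depth} this is CM precisely when $E$ is CM and rigid in $\Dsg(\Lambda)$. The claim follows, since every object of $\Dsg(\Lambda)$ is a shift of a CM module, and a CM module is zero in $\Dsg(\Lambda)$ precisely when it is projective.\\
(2) Let $N$ be MM and put $T=\Hom_R(M,N)$, so that $\End_\Lambda(T)\cong\End_R(N)$ is CM. By \ref{depth}, $\Ext^1_\Lambda(T,T)=0$ and $T$ is rigid in $\Dsg(\Lambda)$. Hence $\pd T<\infty$ by (1), and so $\pd T\leq1$ because $\Omega T$ is CM.

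Following Bongartz \cite{Bo}, use generators $\xi_1,\hdots,\xi_t$ of the $R$-module $\Ext^1_\Lambda(T,\Lambda)$ to form an extension
\begin{equation}\label{Bongartz}
0\to\Lambda\to E\to T^{t}\to0.
\end{equation}
Then $E$ is reflexive and $\pd E\leq1$. The map $\Hom_\Lambda(T,T^t)\to\Ext^1_\Lambda(T,\Lambda)$ is onto, so $\Ext^1_\Lambda(T,E)=0$. Thus $\Ext^1_\Lambda(-,T\oplus E)$ vanishes on $T$ and $\Lambda$, and hence on $E$. By \ref{depth}(1), $\End_\Lambda(T\oplus E)$ is CM, so $E\in\add T$ by \eqref{refequiv} and the maximality of $N$. Now (S6) gives the derived equivalence.

At a non-maximal prime $\p$, the module $T_\p$ is projective and so \eqref{Bongartz} splits. Therefore $T_\p$ is a progenerator, and $\End_R(N)_\p$ has the same global dimension as $\Lambda_\p$.
\end{proof}

\subsection{Rigid modules over hypersurfaces}
For a matrix $\varphi$, let $I_t(\varphi)$ be the ideal generated by its $t\times t$ minors, where $I_0(\varphi)$ is the unit ideal. We write $\ell$ for length over $A$. The function $h$ below is the Herbrand difference of \cite{Bu}, which is the Ext version of Hochster's invariant.

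\begin{thm}[Dao]\label{Dao}
Let $S$ be a regular local ring of dimension four, and suppose that $A=S/(g)$ is a three-dimensional excellent normal domain with an isolated singularity. If $\Cl(A)$ is torsion, then every $M\in\CM A$ with $\Ext^1_A(M,M)=0$ is free.
\end{thm}
\begin{proof}
Let $M\neq0$ have rank $r$. Since $\pd_SM=1$, it is the cokernel of an injective $n\times n$ matrix $\varphi$ over $S$, and since $gM=0$ the matrix $\psi=g\varphi^{-1}$ has entries in $S$. As in \cite{Ei}, reduction modulo $g$ gives a periodic resolution
\begin{equation}\label{periodic}
\cdots\xrightarrow{\varphi}A^n\xrightarrow{\psi}A^n\xrightarrow{\varphi}A^n\to M\to0.
\end{equation}
Now $\det\varphi$ divides a power of the prime $g$, and $\Cok\varphi$ has length $r$ over the discrete valuation ring $S_{(g)}$. Hence $\det\varphi$ is a unit times $g^r$. By Jacobi's identity, the $r\times r$ minors of $\varphi^{-1}$ are, up to sign, the $(n-r)\times(n-r)$ minors of $\varphi$ divided by $\det\varphi$. Multiplying by $g^r$ shows that
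\begin{equation}\label{Jacobi}
I_r(\psi)=I_{n-r}(\varphi).
\end{equation}

For $N\in\md A$, let the transposes $\varphi^{\top}$ and $\psi^{\top}$ act on $N^n$. The two cohomology groups of the resulting periodic complex are
\[
\Ext^1_A(M,N)=\Ker\psi^{\top}/\Img\varphi^{\top}
\quad\text{and}\quad
\Ext^2_A(M,N)=\Ker\varphi^{\top}/\Img\psi^{\top}.
\]
They have finite length, since $M$ is free at non-maximal primes. Put
\[
h(N)=\ell\Ext^2_A(M,N)-\ell\Ext^1_A(M,N).
\]
A short exact sequence of modules gives an exact hexagon of cohomology groups, so $h$ is additive. We claim that $h=0$. Using prime filtrations, it is enough to show that $h(A/\p)=0$ for all primes $\p$, and we proceed by increasing $\dim A/\p$.

\emph{Dimension zero.} Here $h(A/\p)=0$ by rank--nullity over the field $A/\p$.

\emph{Dimension one.} The normalization $B$ of $A/\p$ is finite over $A/\p$. It is a semilocal Dedekind domain, hence a principal ideal domain. Since $B/(A/\p)$ has finite length, $h(A/\p)=h(B)$. As $M_\p$ is free of rank $r$, over the fraction field of $B$ the periodic complex is exact, $\varphi$ has rank $n-r$, and $\psi$ has rank $r$. Images of maps $B^n\to B^n$ are torsion-free, so $\Ext^1_A(M,B)$ and $\Ext^2_A(M,B)$ are the torsion submodules of $B^n/\varphi^{\top}B^n$ and $B^n/\psi^{\top}B^n$. By Smith normal form, they have the same composition factors as
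\[
B/I_{n-r}(\varphi)B\quad\text{and}\quad B/I_r(\psi)B
\]
respectively. These two modules are equal by \eqref{Jacobi}, so $h(B)=0$.

\emph{Dimension two.} Since $\Cl(A)$ is torsion, there are $a\in A$ and $m>0$ with $\dv(a)=m[\p]$. A prime filtration of $A/aA$ has $m$ factors $A/\p$, and its other factors have dimension at most one. Thus $m\,h(A/\p)=h(A/aA)=h(A)-h(A)=0$.

\emph{Dimension three.} We have $h(A)=0$, as $A$ is Gorenstein and $M$ is CM.

This proves the claim. In particular $h(M)=0$, so $\Ext^1_A(M,M)=0$ forces $\Ext^1_A(\Omega M,M)=\Ext^2_A(M,M)=0$. The sequence $0\to M\to A^n\to\Omega M\to0$ given by \eqref{periodic} therefore splits, and $M$ is free.
\end{proof}

\section{Singular derived categories and $\Q$-factoriality}

\subsection{Schemes with isolated singularities}
The first part of the next result needs no Gorenstein hypothesis. The Koszul argument in the second part is standard; compare \cite[Appendix A]{KMV}.

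\begin{thm}\label{local}
Let $X$ be an (ELF) scheme of finite type over a field, with finite singular locus $\{x_1,\hdots,x_s\}$, and put $A_i=\cO_{X,x_i}$.\\
\tn{(1)} For $F,G\in\Dsg(X)$, taking stalks and then completing gives isomorphisms
\[
\Hom_{\Dsg(X)}(F,G)\cong\bigoplus_{i}\Hom_{\Dsg(A_i)}(F_{x_i},G_{x_i})
\cong\bigoplus_{i}\Hom_{\Dsg(\widehat{A}_i)}(\widehat{F}_{x_i},\widehat{G}_{x_i}).
\]
Each element of the $i$th summand is killed by a power of the maximal ideal of $A_i$.\\
\tn{(2)} If $X$ is Gorenstein, then $\overline{\Dsg(X)}\simeq\bigoplus_i\uCM\widehat{A}_i$.
\end{thm}
\begin{proof}
(1) Away from the $x_i$, the local rings of $X$ have global dimension at most $d=\dim X$. So there is $q_0$, depending only on $F$, such that $\mathcal{E}xt^q(F,\cH)$ is supported on $\{x_1,\hdots,x_s\}$ for all $q\geq q_0$ and all $\cH\in\coh X$. In the spectral sequence
\[
H^p(X,\mathcal{E}xt^q(F,\cH))\Longrightarrow\Ext^{p+q}_X(F,\cH),
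\]
every term with $p>0$ and $p+q\geq q_0+d$ vanishes, since either $p>d$ or $q\geq q_0$. Hence for all $n\geq q_0+d$ and all $\cH\in\coh X$,
\[
\Ext^n_X(F,\cH)\cong\bigoplus_i\Ext^n_{A_i}(F_{x_i},\cH_{x_i}).
\]
The summands have finite length, so are unchanged by completion. Take $\cH=\Omega^nG$. Syzygies commute with localization and completion, so passing to the colimit and applying \ref{colim} proves (1).\\
(2) Let $A=\widehat{A}_i$ and $N\in\CM A$. Idempotents of the stable endomorphism ring of $N$ lift to $\End_A(N)$, since the latter is module-finite over a complete local ring. Thus $\uCM A$ is idempotent complete. By (1) and (S4), it remains to show that $N$ is a summand of an object coming from $X$.

By (S3), $N$ is free at non-maximal primes, so its stable endomorphism ring is killed by a system of parameters $t_1,\hdots,t_e$. This sequence is $N$-regular, so $N_j=N/(t_1,\hdots,t_j)N$ is the cone of $t_j$ acting on $N_{j-1}$. By induction, in $\Dsg(A)$ the object $N_{j-1}$ is a sum of shifts of $N$, so $t_j$ acts on it as zero and $N_j\cong N_{j-1}\oplus N_{j-1}[1]$. Hence $N$ is a summand of $N_e$. This module has finite length, so it is the completed stalk of a coherent sheaf supported at $x_i$.
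\end{proof}

\subsection{Rigid objects and divisors}\label{divisors}

\begin{lemma}\label{prime}
Let $A$ be a three-dimensional excellent normal Gorenstein local ring with an isolated singularity, and let $\p$ be a height one prime. Then $\p$ is rigid in $\Dsg(A)$. If it is zero in $\Dsg(A)$, then it is principal.
\end{lemma}
\begin{proof}
The module $\p$ is reflexive and $\End_A(\p)=A$ is CM, so the first claim is \ref{depth} with $\Lambda=R=A$. If $\p$ has a finite free resolution, then its divisor class vanishes by (S2).
\end{proof}

\begin{proof}[Proof of \ref{introA}]
Regular local rings are factorial and have zero stable category, so only the points $x_i$ matter. By (S3), \ref{prime} applies to both $\cO_{X,x_i}$ and $\widehat{\cO}_{X,x_i}$.\\
(1) Each stalk of the ideal sheaf of a prime divisor is either the unit ideal or a height one prime. This sheaf is therefore rigid in $\Dsg(X)$, by \ref{prime} and \ref{local}(1). By hypothesis it is zero in $\Dsg(X)$, so its stalks are principal by \ref{prime}.\\
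(2) By \ref{local}(2) and (S4), each $\Dsg(\widehat{\cO}_{X,x_i})$ is rigid-free. By \ref{prime}, all height one primes of $\widehat{\cO}_{X,x_i}$ are principal.\\
(3), (4) In both cases (a)$\Rightarrow$(b) is trivial and (b)$\Rightarrow$(d) is \ref{Dao}. The implication (d)$\Rightarrow$(c) follows from \ref{local} and (S4), since a full triangulated subcategory of a rigid-free category is rigid-free. Finally (c)$\Rightarrow$(a) is (1), respectively (2).
\end{proof}

\section{MMAs via tilting}

In this section $f\colon Y\to\Spec R$ is a projective birational morphism of three-dimensional Gorenstein varieties, and $\Phi\colon\Db(\coh Y)\to\Db(\md\Lambda)$ is a triangle equivalence. Put $\cV=\Phi^{-1}(\Lambda)$. Then $\Lambda=\End(\cV)$, and there are natural isomorphisms of $\Lambda$-modules
\begin{equation}\label{cohom}
H^i(\Phi F)\cong\Hom(\cV,F[i]).
\end{equation}
In particular $\Hom(\cV,\cV[i])=0$ for $i\neq0$. As in \cite{IW2}, the action of $R$ on $\cV$ makes $\Lambda$ an $R$-algebra, and it is module-finite because $f$ is proper. We do not assume that $\Phi$ is $R$-linear.

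\subsection{Perfect complexes and isolated singularities}
The description of perfect complexes used in (1) is well known; see \cite[1.11]{O2} and \cite[\S2.3]{IW2}.

\begin{lemma}\label{transfer}
\tn{(1)} $\Phi$ identifies the perfect complexes on the two sides. Hence $\cV$ is perfect and $\Dsg(Y)\simeq\Dsg(\Lambda)$.\\
\tn{(2)} If $Y$ has finitely many singular points, then $\Lambda$ satisfies \eqref{isol}.
\end{lemma}
\begin{proof}
(1) We show that on either side, $F$ is perfect if and only if for each $G$ we have $\Hom(F,G[i])=0$ for $i\gg0$. Perfect complexes clearly have this property. For the converse, we may replace $F$ by a syzygy and so assume that it is a sheaf or a module. Take $G$ to be the residue field of a closed point of $Y$, respectively $\Lambda_\m/\rad\Lambda_\m$ for a maximal ideal $\m$ of $R$. A minimal resolution over the completion shows that $F$ has finite projective dimension at that point. Thus the open sets on which $\Omega^nF$ is locally projective, which increase with $n$, cover $Y$, respectively $\Spec R$. By quasi-compactness one of them is the whole space, so $F$ is perfect.\\
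(2) Let $T\in\md\Lambda$, put $F=\Phi^{-1}(T)$, and let $\p$ be a non-maximal prime. The singular points of $Y$ map to maximal ideals of $R$, so by \ref{local}(1) there is $a\in R\setminus\p$ such that $a\cdot\mathrm{id}_F$ is zero in $\Dsg(Y)$. Now $\Phi(a\cdot\mathrm{id}_F)$ is an endomorphism of the module $T$, and by \eqref{cohom} it is multiplication by $a$. By (1), it factors through a perfect complex. Localizing at $\p$ shows that $T_\p$ is a summand of a perfect complex, and so has finite projective dimension.
\end{proof}

\subsection{Crepancy via determinants}
In the next proof, the forward implication is the duality argument of \cite[3.2.9]{VdB} and \cite[4.8]{IW2}, and the reduction to height one primes follows \cite[4.5]{IW2}. The last paragraph takes the place of the Serre functors.

\begin{thm}\label{crepant}
The morphism $f$ is crepant if and only if $\Lambda\in\CM R$. When this holds, $\Lambda\cong\End_R(M)$ as $R$-algebras for some non-zero $M\in\refl R$.
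\end{thm}
\begin{proof}
Put $\cL=\omega_Y\otimes f^*\omega_R^{-1}$. Since $\cV$ is perfect, (S5) gives
\[
\RHom_Y(F,\cV\otimes\cL)\cong\RHom_R(\RHom_Y(\cV,F),R),
\]
naturally in $F$. Taking $F=\cV$ and using \eqref{cohom}, we obtain isomorphisms of $\Lambda$-modules
\begin{equation}\label{twist}
H^i\Phi(\cV\otimes\cL)\cong\Ext^i_R(\Lambda,R).
\end{equation}
If $f$ is crepant then $\cL\cong\cO_Y$, so the left side vanishes for $i\neq0$ and $\Lambda$ is CM.

Conversely, suppose that $\Lambda$ is CM, and hence reflexive. As $R$ is normal, $f$ is an isomorphism over an open set $U\subseteq\Spec R$ containing every height one prime. At such a prime $\p$, flat base change gives $\RHom_{R_\p}(\cV_\p,\cV_\p)\cong\Lambda_\p\neq0$. Over the discrete valuation ring $R_\p$, the complex $\cV_\p$ is a sum of shifts of cyclic modules. A torsion summand, or two free summands in different degrees, would give a self-extension of non-zero degree. So $\cV_\p$ is a non-zero free module placed in one degree $j$, and $j$ is independent of $\p$ since it can be read off at the generic point.

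Let $\cH$ be the $j$th cohomology sheaf of $\cV$, which has rank $r>0$, and set $M=\Gamma(Y,\cH)^{**}$. The natural algebra map $\Lambda\to\End_R(M)$ is bijective at all height one primes, so is bijective by (S1).

By \eqref{twist} and \eqref{trace}, we now have $\Phi(\cV\otimes\cL)\cong\Lambda^*\cong\Lambda\cong\Phi(\cV)$. Hence $\cV\otimes\cL\cong\cV$, and so $\cH\otimes\cL\cong\cH$. By (S2), it follows that $r\,c_1(\cL)=0$. Since $\cL$ is trivial on $f^{-1}(U)$, we can write $\cL\cong\cO_Y(\Delta)$ for a divisor $\Delta$ supported outside $f^{-1}(U)$. Then $r\Delta=\dv(a)$ for a rational function $a$ with no zeros or poles on $U$. As $R$ is normal, $a$ is a unit of $R$. Therefore $\Delta=0$, and $f$ is crepant.
\end{proof}

\subsection{$\Q$-factoriality and MMAs}\label{final}

\begin{proof}[Proof of \ref{introB}]
By \ref{crepant}, each of the two conditions implies that $f$ is crepant and that $\Lambda\cong\End_R(M)$ is CM, so we may assume this. Then $\Lambda$ has isolated singularities by \ref{transfer}(2), and
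\begin{align*}
Y\text{ is $\Q$-factorial}
&\iff\Dsg(Y)\text{ is rigid-free}&&\text{by \ref{introA}(3)}\\
&\iff\Dsg(\Lambda)\text{ is rigid-free}&&\text{by \ref{transfer}(1)}\\
&\iff\Lambda\text{ is an MMA of }R&&\text{by \ref{MMA}(1).}
\end{align*}
The final assertion is \ref{MMA}(2).
\end{proof}

\begin{remark}
We have read \ref{introB}(2) as an isomorphism of $R$-algebras, but it is enough that $\Lambda\cong\End_R(N)$ as rings, with $N$ MM. In that case $\Lambda$ is CM over its centre $Z\cong R$. The structure map $R\to Z$ is finite, so $\Lambda\in\CM R$, and then \ref{crepant} shows that $R\to Z$ is bijective. The two $R$-algebra structures thus differ by an automorphism of $R$, and twisting by an automorphism preserves MM modules.
\end{remark}

\end{document}
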